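\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.} }{\hfill$\lrcorner$\medskip}
\setenumerate{label=\textit{(\roman*)},itemsep=0pt}
\newcommand{\Max}[1]{\textsc{Max}-$#1$}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ob}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Lewis--Yannakakis dichotomy for $P_6$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every hereditary graph class $\Pi$, the complexity of finding a largest induced subgraph from $\Pi$ in a $P_6$-free graph. Unless $\Pi$ contains all $P_6$-free graphs, the problem is polynomial-time solvable when $\Pi$ excludes both a clique and a biclique, and is \textsf{NP}-hard, and hard to approximate, in every other case. Thus the theorem of Chudnovsky, McCarty, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski on sparse induced subgraphs [SODA 2024] accounts for all the tractable cases. The same criterion separates quasi-polynomial time from \textsf{NP}-hardness in $P_t$-free graphs for every $t\geq 6$, and it fails for $t=5$.

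The main step concerns classes that contain all bicliques but not all cliques. We give two reductions, and show that whenever the first one does not apply to a class, the obstruction can be used as a gadget in the second.
\end{abstract}

\section{Introduction}

A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs. Each such class $\Pi$ defines a problem \Max{\Pi}: given a graph $G$, find a largest set $X\subseteq V(G)$ with $G[X]\in\Pi$. Taking for $\Pi$ the edgeless graphs, the forests, or the bipartite graphs, we obtain \textsc{Maximum Independent Set} and, after complementing the solution, \textsc{Feedback Vertex Set} and \textsc{Odd Cycle Transversal}.

On general graphs these problems were classified by Lewis and Yannakakis~\cite{LY}: \Max{\Pi} is \textsf{NP}-hard whenever $\Pi$ is infinite and omits some graph. Lund and Yannakakis~\cite{LundY} studied their approximability. On restricted inputs the boundary moves. For instance, Yannakakis~\cite{Yan} identified the classes $\Pi$ that become tractable on bipartite graphs.

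Much recent work concerns \emph{$P_t$-free} graphs, those with no induced path on $t$ vertices. \textsc{Maximum Independent Set} is polynomial-time solvable in $P_5$-free graphs~\cite{LVV} and in $P_6$-free graphs~\cite{GKPP}. Gartland et al.~\cite{GLPPR} showed, for every $t$, how to find in quasi-polynomial time a heaviest induced subgraph of bounded degeneracy that satisfies a fixed $\mathsf{CMSO}_2$ formula. Chudnovsky, McCarty, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{CMPPR} achieved polynomial time for $t=6$.

Both meta-theorems require a sparse solution. This is not always necessary: \textsc{Odd Cycle Transversal}, whose solutions may be dense, is polynomial-time solvable in $P_5$-free graphs~\cite{ALLRSS}. It is \textsf{NP}-hard in $P_6$-free graphs~\cite{DFJPPR}, and Galby, de Lima, Munaro, and Nikabadi~\cite{GLMN} recently completed its classification, up to quasi-polynomial time, under any single forbidden induced subgraph. Such results treat one problem, or one family of coloring problems, at a time. They leave open the general question: \emph{for which classes $\Pi$ does excluding an induced path help?}

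\subsection{Our contribution}

We answer this question for every path on at least six vertices. Call $\Pi$ \emph{weakly sparse} if there is an $s$ such that neither $K_s$ nor $K_{s,s}$ belongs to $\Pi$. Our hardness results take the following form. Let $\opt_\Pi(G)$ be the optimum of \Max{\Pi} on $G$. We say that \Max{\Pi} is \emph{gap-hard} on a class of inputs if, for some $\varepsilon>0$, it is \textsf{NP}-hard to distinguish
\[
\opt_\Pi(G)\geq\theta \qquad\text{from}\qquad \opt_\Pi(G)\leq\theta-\varepsilon|V(G)|,
\]
given an unweighted graph $G$ from the class and an integer $\theta$. A gap-hard problem is \textsf{NP}-hard. Unless $\mathsf{P}=\mathsf{NP}$, neither it nor its vertex deletion version has a polynomial-time approximation scheme.

\paragraph{A dichotomy for $P_6$-free graphs.}
Our main result assumes nothing about $\Pi$ beyond heredity. In particular, $\Pi$ need not be definable in any logic.

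\begin{theorem}\label{thm:main}
Let $\Pi$ be a hereditary class that does not contain all $P_6$-free graphs.
\begin{enumerate}
\item If $\Pi$ is weakly sparse, then \Max{\Pi} is polynomial-time solvable on $P_6$-free graphs, even with vertex weights.
\item Otherwise, \Max{\Pi} is gap-hard on $P_6$-free graphs.
\end{enumerate}
\end{theorem}

If $\Pi$ contains all $P_6$-free graphs, the problem is trivial. The theorem rules out every dense analog of~\cite{CMPPR} for hereditary properties. For example, if $\Pi$ has bounded clique-width but is not weakly sparse, then \Max{\Pi} is hard, because $P_6$-free graphs have unbounded clique-width. This already applies to the class of complete bipartite graphs. By~\cite{ALLRSS}, one cannot replace $P_6$ with $P_5$ unless $\mathsf{P}=\mathsf{NP}$.

\paragraph{Longer paths and linear forests.}
A \emph{linear forest} is a disjoint union of paths. Excluding a larger linear forest does not move the boundary.

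\begin{theorem}\label{thm:forest}
Let $H$ be a linear forest with an induced $P_6$, and let $\Pi$ be a hereditary class that does not contain all $H$-free graphs. On $H$-free graphs, \Max{\Pi} is solvable in quasi-polynomial time, even with vertex weights, if $\Pi$ is weakly sparse, and is gap-hard otherwise.
\end{theorem}

For classes closed under all subgraphs, we can say exactly for which linear forests this criterion is valid.

\begin{theorem}\label{thm:monotone}
If $\Pi$ is closed under subgraphs, then Theorem~\ref{thm:forest} also holds for every linear forest $H$ with an induced $P_5+P_2$.
\end{theorem}

If a linear forest $H$ contains neither $P_6$ nor $P_5+P_2$, then a largest induced bipartite subgraph of an $H$-free graph can be found in quasi-polynomial time~\cite{GLMN}. So the criterion fails for all remaining linear forests, unless every problem in \textsf{NP} has a quasi-polynomial-time algorithm.

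\paragraph{What is new.}
The new part of these theorems is the hardness. The algorithms are those of~\cite{CMPPR} and~\cite{GLPPR}, combined with known Ramsey-type and well-quasi-ordering results. We do not improve their running times; in particular, Theorem~\ref{thm:forest} gives only quasi-polynomial time. For classes containing all cliques we adapt the construction of~\cite{LY}. The main work concerns the classes that contain all bicliques but not all cliques.

\subsection{Technical overview}

\paragraph{Patterns.}
An arbitrary hereditary class may behave irregularly on small graphs. We avoid this by asking only which graphs remain in $\Pi$ after their vertices are replaced with arbitrarily large independent sets. We call these graphs \emph{allowed}. A reduction can then be designed at the level of allowed graphs, and the gap in the source problem absorbs the error. If $\Pi$ contains all bicliques but not all cliques, then there is a largest allowed clique. After adding a few universal vertices, we may reason as if an edge were allowed and a triangle were not.

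\paragraph{Two ways of encoding a conflict.}
We reduce from \textsc{Maximum Independent Set} in subdivided cubic graphs. We split such a graph into two sides with small components, and make the sides complete to each other. This destroys the long induced paths. An edge inside one side still acts as a conflict, since it lies in a triangle. The edges that ran between the sides have been lost and must be encoded anew.

The first option is to add a vertex adjacent to both ends of such an edge, creating another triangle. This is in the spirit of the reduction for \textsc{Odd Cycle Transversal} in~\cite{DFJPPR}. The added vertices hang as leaves from the intended solution, so the reduction is correct only if all bicliques with pendant leaves are allowed.

Suppose that they are not, and consider a smallest one that fails. It arises from an allowed graph by doubling a single pendant edge. We place the whole instance in the position of that edge, and encode each lost edge by a \emph{non-edge} between the two sides. Violating two independent conflicts now doubles the pendant edge and produces the obstruction. The surrounding graph gives one side of the instance long induced paths leading away from it. To remain $P_6$-free, we keep the other side independent, and we subdivide so that vertices incident to non-edges are never adjacent within a side.

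\subsection{Organization}
Section~\ref{sec:prelim} contains the preliminaries and Section~\ref{sec:sparse} the algorithmic half of the dichotomy. Section~\ref{sec:blowups} introduces allowed graphs, and Section~\ref{sec:bicliques} presents the two reductions. Section~\ref{sec:cliques} deals with classes containing all cliques. We assemble the proofs in Section~\ref{sec:wrap} and conclude in Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $\overline{G}$ for the complement of $G$, $G+G'$ for the disjoint union, and $hG$ for the disjoint union of $h$ copies of $G$. The independence number of $G$ is $\alpha(G)$. Two disjoint vertex sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A graph is \emph{$\Ob$-free}, for a set $\Ob$ of graphs, if no induced subgraph of it is isomorphic to a member of $\Ob$. The class $\Pi$ is always fixed, and constants may depend on it.

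All our reductions start from the following consequence of the PCP theorem.

\begin{theorem}[see~\cite{AK,CC}]\label{thm:pcp}
There is $\delta>0$ such that, given a cubic graph $F$ on $n$ vertices and an integer $q$, it is \textsf{NP}-hard to distinguish $\alpha(F)\geq q$ from $\alpha(F)\leq q-\delta n$.
\end{theorem}

We may assume that $n$ exceeds any fixed constant and that $q\geq\delta n$, since the other instances are easy. Throughout, $F$ denotes a cubic graph with $n$ vertices and $m=3n/2$ edges.

We use two subdivisions of $F$. Both have a vertex $y_v$ for each $v\in V(F)$. An edge $e=uv$ of $F$ becomes the path
\[
y_u\,x_{e,u}\,x_{e,v}\,y_v \quad\text{in } F_2,
\qquad\text{and}\qquad
y_u\,x_{e,u}\,c_{e,u}\,c_{e,v}\,x_{e,v}\,y_v \quad\text{in } F_4 .
\]
Let $Y$, $X$, and $C$ be the sets of all vertices $y_v$, $x_{e,v}$, and $c_{e,v}$, respectively. The edges $x_{e,v}y_v$ are \emph{outer} and all other edges are \emph{inner}. Subdividing an edge twice raises the independence number by exactly one, as observed by Poljak~\cite{Poljak}. Hence
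\begin{equation}\label{eq:poljak}
\alpha(F_2)=\alpha(F)+m \qquad\text{and}\qquad \alpha(F_4)=\alpha(F)+2m .
\end{equation}

\section{Weakly sparse classes}\label{sec:sparse}

We need three known results.

\begin{theorem}[\cite{GRS}, see also~\cite{ALR}]\label{thm:grs}
For all $s$ and $t$ there is $\ell$ such that every graph containing an $\ell$-vertex path as a subgraph has an induced $P_t$, $K_s$, or $K_{s,s}$.
\end{theorem}

\begin{theorem}[\cite{Ding}]\label{thm:ding}
For every $\ell$, the graphs with no $\ell$-vertex path as a subgraph contain no infinite antichain under the induced subgraph relation.
\end{theorem}

\begin{theorem}[\cite{GLPPR,CMPPR}]\label{thm:meta}
Fix integers $t,\ell$ and a $\mathsf{CMSO}_2$ sentence $\varphi$. Given a $P_t$-free graph with positive integer vertex weights, one can find in quasi-polynomial time a heaviest induced subgraph that has degeneracy at most $\ell$ and satisfies $\varphi$. For $t=6$ this can be done in polynomial time.
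\end{theorem}

\begin{proposition}\label{prop:sparse}
Let $\Pi$ be hereditary and weakly sparse. Then weighted \Max{\Pi} is solvable in quasi-polynomial time on $P_t$-free graphs for every $t$, and in polynomial time on $P_6$-free graphs.
\end{proposition}
\begin{proof}
Let $\Pi_t$ consist of the $P_t$-free graphs in $\Pi$. On $P_t$-free inputs, \Max{\Pi} and \Max{\Pi_t} coincide. By Theorem~\ref{thm:grs}, there is $\ell$ such that no graph in $\Pi_t$ contains an $\ell$-vertex path. In particular, these graphs have degeneracy less than $\ell$.

Let $N$ be a minimal graph outside $\Pi_t$. Then $N$ contains no path on $\ell+1$ vertices, since deleting an end of such a path would leave a member of $\Pi_t$ with an $\ell$-vertex path. The minimal graphs outside $\Pi_t$ form an antichain, so by Theorem~\ref{thm:ding} there are finitely many of them. Thus $\Pi_t$ is defined by a first-order sentence, and Theorem~\ref{thm:meta} applies.
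\end{proof}

\section{Blow-ups and allowed graphs}\label{sec:blowups}

A \emph{blow-up} of a graph $R$ is obtained by replacing each vertex with a nonempty independent set, called its \emph{bundle}. Two bundles are complete if the corresponding vertices are adjacent, and anticomplete otherwise.

Fix a hereditary class $\Pi$. A graph is \emph{allowed} if all its blow-ups belong to $\Pi$. Induced subgraphs and blow-ups of allowed graphs are allowed. If $R$ is not allowed, then for every sufficiently large $p$, the blow-up of $R$ with all bundles of size $p$ is not in $\Pi$.

The next lemma turns a reduction stated in terms of allowed graphs into a reduction to \Max{\Pi}. The set $\Omega$ in its statement consists of vertices that will be forced into the solution.

\begin{lemma}\label{lem:transfer}
Let $\Ob$ be a finite set of graphs that are not allowed, and let $\gamma$ be a positive integer. Suppose that from a cubic graph $F$ on $n$ vertices one can compute in polynomial time a graph $R$, a set $\Omega\subseteq V(R)$, and an integer $r\geq0$, such that $|V(R)|\leq\gamma n$, $|\Omega|\leq\gamma$, and the following conditions hold.
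\begin{enumerate}
\item For some $S\subseteq V(R)\setminus\Omega$ with $|S|\geq\alpha(F)+r$, the graph $R[S\cup\Omega]$ is allowed.
\item If $S\subseteq V(R)\setminus\Omega$ and $R[S\cup\Omega]$ is $\Ob$-free, then $|S|\leq\alpha(F)+r+1$.
\end{enumerate}
Then \Max{\Pi} is gap-hard on the blow-ups of these graphs $R$.
\end{lemma}
\begin{proof}
Choose $p$ such that, for each member of $\Ob$, its blow-up with bundles of size $p$ is not in $\Pi$. Let $(F,q)$ be an instance from Theorem~\ref{thm:pcp} with $n\geq4/\delta$ and $q\geq\delta n$. Set
\[
L=\lceil 4\gamma p/\delta\rceil,\qquad M=L\gamma n+p,\qquad \theta=M|\Omega|+L(q+r).
\]
Let $G$ be the blow-up of $R$ in which the bundles of $\Omega$ have size $M$ and all other bundles have size $L$. Note that $L$ is a constant and $|V(G)|=O(n)$.

If $\alpha(F)\geq q$, then take the set $S$ from \textit{(i)}. The bundles of $S\cup\Omega$ induce a graph in $\Pi$ with at least $\theta$ vertices.

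Suppose that $\alpha(F)\leq q-\delta n$, and let $W\subseteq V(G)$ satisfy $G[W]\in\Pi$. Call a vertex of $R$ \emph{heavy} if $W$ contains at least $p$ vertices of its bundle. If some vertex of $\Omega$ is not heavy, then
\[
|W|\leq M(|\Omega|-1)+p+L\gamma n=M|\Omega|\leq\theta-L\delta n .
\]
Otherwise, let $S$ be the set of heavy vertices outside $\Omega$. By the choice of $p$ and the heredity of $\Pi$, the graph $R[S\cup\Omega]$ is $\Ob$-free. So \textit{(ii)} gives
\[
|W|\leq M|\Omega|+L(q-\delta n+r+1)+p\gamma n\leq\theta-L\delta n/2 ,
\]
where we used $L\leq L\delta n/4$ and $p\gamma n\leq L\delta n/4$. In both cases the gap is a constant fraction of $|V(G)|$.
\end{proof}

\section{Classes containing all bicliques}\label{sec:bicliques}

Throughout this section, $\Pi$ is a hereditary class that contains all complete bipartite graphs but not all complete graphs. Thus $K_2$ is allowed and large cliques are not. Let $k\geq2$ be the largest integer such that $K_k$ is allowed.

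For a graph $R$, let $R^+$ be obtained by adding a clique $J$ of $k-2$ new vertices, complete to $V(R)$. Then
\[
K_2^+=K_k \text{ is allowed,}\qquad\text{and}\qquad K_3^+=K_{k+1} \text{ is not.}
\]

\begin{lemma}\label{lem:preserve}
Let $H\in\{P_6,\,P_5+P_2\}$. If $R$ is $H$-free, then so is every blow-up of $R^+$.
\end{lemma}
\begin{proof}
No two nonadjacent vertices of $H$ have the same neighborhood. Hence an induced copy of $H$ in a blow-up uses each bundle at most once, and yields an induced copy in $R^+$. This copy avoids $J$, because no vertex of $H$ is adjacent to all the others.
\end{proof}

For $a,b\geq0$, let $D_{a,b}$ be the following graph. Take a complete bipartite graph with sides $\{u_1,\ldots,u_a\}$ and $\{v_1,\ldots,v_b\}$. Attach a new leaf $u_i'$ to each $u_i$, and a new leaf $v_j'$ to each $v_j$. For example, $D_{1,0}=K_2$, $D_{a,0}=aK_2$, and $D_{1,1}=P_4$. We distinguish two cases, according to whether all the graphs $D_{a,b}^+$ are allowed.

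\subsection{Encoding conflicts by triangles}

\begin{proposition}\label{prop:triangles}
If $D_{a,b}^+$ is allowed for all $a$ and $b$, then \Max{\Pi} is gap-hard on $\{P_6,\,P_5+P_2\}$-free graphs.
\end{proposition}
\begin{proof}
Given $F$, we construct a graph $R$ from $F_2$ as follows.
\begin{itemize}[itemsep=0pt]
\item Start with the vertex set $X\cup Y\cup\{y_0\}$, where $y_0$ is a new vertex.
\item Keep the inner edges of $F_2$, and make $X$ complete to $Y\cup\{y_0\}$.
\item For each outer edge $x_{e,v}y_v$ of $F_2$, add a vertex $z_{e,v}$ adjacent to exactly $x_{e,v}$ and $y_v$.
\end{itemize}
Let $Z$ be the set of the $2m$ vertices $z_{e,v}$.

\begin{claim}\label{cl:triangles}
The graph $R$ is $\{P_6,\,P_5+P_2\}$-free.
\end{claim}
\begin{claimproof}
The graph $R-Z$ is $P_4$-free, as it consists of a matching on $X$ and an independent set complete to $X$. Each vertex of $Z$ has two neighbors, and they are adjacent, so it cannot be an internal vertex of an induced path. Hence every induced path has at most five vertices.

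If it has exactly five, then its three internal vertices induce a $P_3$ in $R-Z$. This $P_3$ meets both $X$ and $Y\cup\{y_0\}$, so it dominates $R-Z$. Since $Z$ is independent, no edge is anticomplete to the path.
\end{claimproof}

We apply Lemma~\ref{lem:transfer} to $R^+$ with $\Omega=J\cup\{y_0\}$, $\Ob=\{K_3^+\}$, and $r=3m$.

For condition \textit{(i)}, let $I$ be a maximum independent set of $F_2$ and let $S=I\cup Z$. By~\eqref{eq:poljak}, $|S|=\alpha(F)+3m$. The set $I\cup\{y_0\}$ induces in $R$ a complete bipartite graph with sides $I\cap X$ and $(I\cap Y)\cup\{y_0\}$. Each vertex of $Z$ has at most one neighbor in this set, because $I$ is independent in $F_2$.

It follows that $R[S\cup\{y_0\}]$ is an induced subgraph of a blow-up of $D_{a,a}$ for large $a$. Indeed, map the two sides injectively to the vertices $u_i$ and $v_j$, respectively. Map each vertex of $Z$ to the leaf attached to its neighbor, or to the leaf of an unused $u_i$ if it has no neighbor. Therefore $R^+[S\cup\Omega]$ is allowed.

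For condition \textit{(ii)}, suppose that $R^+[S\cup\Omega]$ has no $K_3^+$. Then $R[S\cup\{y_0\}]$ is triangle-free. So $S$ contains no inner edge of $F_2$, as such an edge forms a triangle with $y_0$. Moreover, if $S$ contains both ends of an outer edge $x_{e,v}y_v$, then $z_{e,v}\notin S$. Deleting $x_{e,v}$ for each such edge turns $S\setminus Z$ into an independent set of $F_2$, and removes at most $|Z\setminus S|$ vertices. Hence
\[
|S|\leq\alpha(F_2)+|Z\setminus S|+|Z\cap S|=\alpha(F)+3m .
\]
The proposition follows from Lemmas~\ref{lem:transfer} and~\ref{lem:preserve} and Claim~\ref{cl:triangles}.
\end{proof}

\subsection{Encoding conflicts by non-edges}

\begin{proposition}\label{prop:nonedges}
If some $D_{a,b}^+$ is not allowed, then \Max{\Pi} is gap-hard on $P_6$-free graphs.
\end{proposition}
\begin{proof}
Choose such a pair $(a,b)$ with $a+b$ minimum. By symmetry, assume that $a\geq b$. Since $D_{0,0}^+$ and $D_{1,0}^+$ are allowed, either $a\geq2$ or $a=b=1$. Define
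\[
D=\begin{cases} D_{a-1,b} & \text{if } a\geq2,\\ D_{1,0} & \text{if } a=b=1.\end{cases}
\]
In both cases $D^+$ is allowed and $D$ contains the edge $u_1u_1'$.

Given $F$, we construct a graph $R$ from $D$ and $F_4$ in three steps.
\begin{itemize}[itemsep=0pt]
\item Blow up $u_1$ to the bundle $A=\{u_1\}\cup X\cup C$, and blow up $u_1'$ to the bundle $B=\{u_1'\}\cup Y$. All other vertices of $D$ remain single vertices.
\item Add the inner edges of $F_4$. They all lie within $A$.
\item Delete the outer edges of $F_4$. They all run between $A$ and $B$.
\end{itemize}
We record the properties of $R[A\cup B]$ that we need.
\begin{enumerate}[label=(P\arabic*)]
\item The sets $B$ and $X$ are independent, and each component of $R[A]$ has at most four vertices.
\item Each vertex of $X$ has exactly one non-neighbor in $B$, and $A\setminus X$ is complete to $B$.
\end{enumerate}

\begin{claim}\label{cl:slot}
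The graph $R[A\cup B]$ is $P_6$-free.
\end{claim}
\begin{claimproof}
Suppose that $P$ is an induced path on six vertices, and let $j=|V(P)\cap B|$. By (P1), we have $1\leq j\leq5$. By (P2), every vertex of $V(P)\cap A$ has at least $j-1$ neighbors in $V(P)\cap B$. So $j\leq3$.

If $j=3$, then $P$ has at least six edges between $A$ and $B$, which is impossible.

If $j=2$, then each of the four vertices of $V(P)\cap A$ has a neighbor in $V(P)\cap B$. The two vertices of $V(P)\cap B$ have total degree at most four in $P$, so each of these four vertices has exactly one such neighbor. By (P2) all four lie in $X$. By (P1) the path then has only four edges, a contradiction.

Finally, let $j=1$ and $V(P)\cap B=\{w\}$. In each component of $P-w$, every vertex except the first is nonadjacent to $w$, and so lies in $X$. As $X$ is independent, each component has at most two vertices. Hence $P$ has at most five vertices, a contradiction.
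\end{claimproof}

\begin{claim}\label{cl:whole}
The graph $R$ is $P_6$-free.
\end{claim}
\begin{claimproof}
Let $V_0$ be the set of vertices $v_j$ of $D$, and let $U$ consist of $A$ and all vertices $u_i$ of $D$. Then $U$ is complete to $V_0$. Every component of $R-V_0$ other than $R[A\cup B]$ has at most two vertices. So by Claim~\ref{cl:slot} it suffices to consider an induced path $P$ through some $v\in V_0$.

The path $P$ contains at most two vertices of $U$, as they are all adjacent to $v$. The components of $R-U$ are single vertices and the edges $v_jv_j'$. Hence, if $P$ contains at most one vertex of $U$, it has at most five vertices.

Ot
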